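\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\h}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Finite Blaschke Products via Division]{Analogues of Finite Blaschke Products via Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H99 (primary), 30H10, 46E22 (secondary)}

\begin{document}

\begin{abstract}
Felder and Le determined the inner functions that are finite linear combinations of kernels, in any reproducing kernel Hilbert space of analytic functions with bounded shift and dense polynomials. We give a short proof of their theorem, which consists of dividing the inner function by a polynomial and comparing degrees. We also shorten the proofs of their results on invariant subspaces generated by polynomials and on entire inner functions.
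\end{abstract}

\maketitle

\section{Introduction and Background}

By Beurling's theorem \cite{Beurling}, every nonzero shift-invariant subspace of the Hardy space $H^2$ of the unit disk $\D$ has the form $\theta H^2$ with $\theta$ inner. Those of finite codimension come from the finite Blaschke products
\[
B(z)=\frac{f(z)}{\prod_{j=1}^n(1-\overline{\beta_j}z)},\qquad f(z)=\prod_{j=1}^n(z-\beta_j),\qquad \beta_j\in\D.
\]

Two features of this formula motivate what follows. Suppose that the $\beta_j$ are distinct and nonzero, and put $q=zf$. First, partial fractions express $B$ as a combination of the Szeg\H{o} kernels at the zeros of $q$. Second, the denominator equals $1$ at the origin, so $B\in f+qH^2$. Thus the kernels occurring in $B$ determine a polynomial $q$, and the remainder of $B$ on division by $q$ is $q/z$.

Felder and Le \cite[Theorem~4.5]{FL} classified the inner functions with the first feature in a very general class of spaces. They showed that each is, up to a constant, the projection of a kernel at the origin onto a subspace generated by a polynomial, and also a Gram determinant of Shapiro--Shields type. Our purpose is to give a simpler proof of this result, which appears below in full generality as Theorem~\ref{main}. The point is that the second feature persists, up to a constant, for a one-line reason, and that it implies the theorem at once. The proof rests only on Lemmas~\ref{annihilator} and~\ref{division} and on elementary properties of determinants.

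We work in the setting of \cite{FL}. Thus $\h$ is a reproducing kernel Hilbert space of analytic functions on a planar domain $\Omega$ containing $0$, and we assume that
\begin{enumerate}[(i)]
\item multiplication by $z$ is a bounded operator on $\h$;
\item the space $\Pol$ of polynomials is contained and dense in $\h$.
\end{enumerate}
Our notation is as follows.
\begin{enumerate}[(a)]
\item $\Pi_V$ is the orthogonal projection onto a closed subspace $V$.
\item $[g]$ is the closure of $g\Pol$ in $\h$. By (i), $z[g]\subseteq[zg]\subseteq[g]$.
\item $\Pol_{<n}$ is the space of polynomials of degree less than $n$, with $\Pol_{<0}=\{0\}$.
\item For a nonzero polynomial $f$, the order of vanishing at $\beta$ is $\ord_\beta(f)$, and $Z(f)$ is the multiset of zeros.
\end{enumerate}

The standard examples are the weighted Hardy spaces $H^2_w$ on $\D$, in which $\|\sum a_kz^k\|^2=\sum w_k|a_k|^2$ for positive weights with $w_k/w_{k+1}\to1$. They include the Hardy, Bergman and Dirichlet spaces.

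\section{Inner Functions}

Outside $H^2$, innerness is defined by an orthogonality condition.

\begin{definition}[Inner function]
A nonzero $B\in\h$ is \emph{$\h$-inner} if $\inner{z^kB}{B}=0$ for every $k\ge1$.
\end{definition}

Such functions are central to the work of Richter \cite{Richter} on the Dirichlet space and of Aleman, Richter and Sundberg \cite{ARS} on the Bergman space. As in Cheng, Mashreghi and Ross \cite{CMR}, no normalization is imposed.

Shapiro and Shields \cite{SS} built examples from Gram determinants of kernels, and B\'en\'eteau et al.\ \cite{BFKSS} carried the construction over to $H^2_w$. Le \cite[Theorem~3.7]{Le} proved that in $H^2_w$ every inner finite combination of kernels at points of $\D$ arises in this way. The theorem of Felder and Le drops the orthogonality of the monomials, and admits other domains as well as kernels at points outside the domain.

\subsection{Gram Determinants}
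For $u,v_1,\dots,v_n\in\h$, let $\delta=\det(\inner{v_i}{v_j})_{i,j=1}^n$ and
\[
D(u;v_1,\dots,v_n)=\det\begin{bmatrix}
u&\inner{u}{v_1}&\cdots&\inner{u}{v_n}\\
v_1&\inner{v_1}{v_1}&\cdots&\inner{v_1}{v_n}\\
\vdots&\vdots&&\vdots\\
v_n&\inner{v_n}{v_1}&\cdots&\inner{v_n}{v_n}
\end{bmatrix}.
\]
For $n=0$ these are read as $1$ and $u$. The Gram determinant $\delta$ is nonzero when the $v_i$ are linearly independent.

The expression $D$ is linear in $u$. It vanishes for $u=v_i$, since two rows then agree. It equals $\delta u$ when $u$ is orthogonal to every $v_i$, since the first row is then $(u,0,\dots,0)$. This gives the familiar formula
\begin{equation}\label{gram}
D(u;v_1,\dots,v_n)=\delta\,\Pi_{\{v_1,\dots,v_n\}^\perp}(u).
\end{equation}

\section{Reproducible Points}

The terminology of this section comes from \cite{Felder,FL}.

\begin{definition}[Reproducible point]
A point $\beta\in\C$ is \emph{reproducible of order $\ell$} if there is a vector $k_\beta^{(\ell)}\in\h$ with $\inner{p}{k_\beta^{(\ell)}}=p^{(\ell)}(\beta)$ for all $p\in\Pol$. We call any such vector a \emph{kernel}.
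\end{definition}

Kernels are unique by (ii), and points of $\Omega$ are reproducible of every order. If $k_\beta^{(\ell)}$ exists and $\ell\ge1$, then $k_\beta^{(\ell-1)}$ exists too, by (i) and the identity $((z-\beta)p)^{(\ell)}(\beta)=\ell\,p^{(\ell-1)}(\beta)$.

\begin{definition}[Shapiro--Shields function]
A finite multiset $Z\subset\C$ is \emph{reproducible} if $k_\beta^{(\ell)}$ exists whenever $\ell$ is less than the multiplicity of $\beta$ in $Z$. List these vectors as $v_1,\dots,v_n$ and call them the \emph{kernels of $Z$}. If $d\ge0$ is the multiplicity of $0$ in $Z$, the \emph{Shapiro--Shields function} of $Z$ is
\[
\S_Z=D(k_0^{(d)};v_1,\dots,v_n).
\]
\end{definition}

Thus a point that is reproducible of order $\ell$ may occur $\ell+1$ times. The wording of the definition in \cite{FL} allows one occurrence fewer, but the present convention is the one used there in the example following Theorem~4.3 and in the proof of Theorem~4.5. Directly from the definitions,
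\begin{equation}\label{perp}
\text{if $Z$ is reproducible and $Z\subseteq Z(f)$, the kernels of $Z$ are orthogonal to $[f]$.}
\end{equation}

After discarding zero terms, any nontrivial finite combination of kernels takes the form
\begin{equation}\label{comb}
B=\sum_{j=0}^s\sum_{\ell=0}^{m_j}c_{j,\ell}\,k_{\lambda_j}^{(\ell)},\qquad \lambda_0,\dots,\lambda_s\text{ distinct},\quad c_{j,m_j}\ne0\text{ for all }j.
\end{equation}
To it we attach the polynomial
\[
q(z)=\prod_{j=0}^s(z-\lambda_j)^{m_j+1}.
\]

\begin{lemma}\label{annihilator}
Let $B$ be as in \eqref{comb} and let $p\in\Pol$. Then $B\perp[p]$ if and only if $q$ divides $p$. In particular $B\ne0$, so kernels are linearly independent.
\end{lemma}

\begin{proof}
The polynomials $p$ with $B\perp p\Pol$ form an ideal, which contains $q$ by \eqref{perp}. If its generator were a proper divisor of $q$, the ideal would contain $q_j=q/(z-\lambda_j)$ for some $j$. But $\inner{q_j}{B}=\overline{c_{j,m_j}}\,q_j^{(m_j)}(\lambda_j)\ne0$.
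\end{proof}

This is the usual argument for the minimal polynomial of a vector. The test polynomials $q_j$ are those used to prove linear independence in \cite{Le} and \cite[Lemma~3.2]{FL}.

\section{Analogues of Finite Blaschke Products}

We first extend division with remainder from $\Pol$ to $\h$, and then apply it to an inner function.

\subsection{Shift Invariant Subspaces}

\begin{lemma}\label{division}
If $p$ is a nonzero polynomial of degree $n$, then $\h=[p]+\Pol_{<n}$.
\end{lemma}

\begin{proof}
The right side is closed, being the sum of a closed subspace and a finite-dimensional one. By long division it contains the dense set $\Pol$.
\end{proof}

This observation also occurs in the proof of \cite[Proposition~4.1]{FL}, where it serves to bound a dimension. The study of finite-codimensional invariant subspaces through polynomial ideals is much older; see Ahern and Clark \cite{AC} and Axler and Bourdon \cite{AB}.

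\subsection{Inner Functions and Linear Combinations of Kernels}

Here is the theorem of Felder and Le, with the polynomial and the constants made explicit.

\begin{theorem}\label{main}
Suppose that the function $B$ in \eqref{comb} is $\h$-inner. Then one of the points $\lambda_j$, say $\lambda_0$, is the origin. With
\[
f(z)=z^{m_0}\prod_{j=1}^s(z-\lambda_j)^{m_j+1},\qquad d=m_0,\qquad c=c_{0,m_0},
\]
the multiset $Z(f)$ is reproducible, and
\[
B=c\,\Pi_{[f]}\big(k_0^{(d)}\big)=\frac{c}{\delta}\,\S_{Z(f)},
\]
where $\delta\ne0$ is the Gram determinant of the kernels of $Z(f)$.
\end{theorem}

\begin{proof}
Divide $B$ by $q$, using Lemma~\ref{division}:
\[
B=h+r,\qquad h\in[q],\quad r\in\Pol,\quad \deg r<\deg q.
\]
Since $B$ is nonzero and orthogonal to $[q]$, we have $r\ne0$. For $k\ge1$,
\begin{equation}\label{key}
\inner{z^kr}{B}=\inner{z^kB}{B}-\inner{z^kh}{B}=0,
\end{equation}
because $B$ is inner and $z^kh\in[q]$. So $B\perp[zr]$, and $q$ divides $zr$ by Lemma~\ref{annihilator}. As $\deg(zr)\le\deg q$, the polynomial $zr$ is a nonzero constant multiple of $q$. Hence $q(0)=0$, and we may take $\lambda_0=0$. Then $q=zf$ and $r$ is a multiple of $f$, so
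\[
B=h+r\in[f].
\]

The kernels in \eqref{comb} other than $k_0^{(d)}$ are exactly the kernels $v_1,\dots,v_n$ of $Z(f)$. Therefore
\[
c\,k_0^{(d)}=B+v,\qquad v\in\operatorname{span}\{v_1,\dots,v_n\}.
\]
By \eqref{perp}, every $v_i$ is orthogonal to $[f]$, and in particular to $B$. So $B$ is the projection of $c\,k_0^{(d)}$ both onto $[f]$ and onto $\{v_1,\dots,v_n\}^\perp$. The first statement says that $B=c\,\Pi_{[f]}(k_0^{(d)})$. By \eqref{gram}, the second gives $\delta B=c\,\S_{Z(f)}$. Finally, $\delta\ne0$ by Lemma~\ref{annihilator}.
\end{proof}

The two earlier proofs known to us share a different plan. In \cite{Le}, $B$ is shown to be a multiplier, and the equation $M_B^*B=1$ is analyzed through the triangular action of $M_B^*$ on kernels. In \cite{FL}, $\inner{pB}{B}$ is expanded by the Leibniz rule to write $k_0$ as a combination of kernels. Comparing coefficients gives a triangular system at each $\lambda_j$, whose solution shows that $B\perp v_i$. A separate dimension count then identifies $\{v_1,\dots,v_n\}^\perp$ with $[f]$.

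What is new here is to divide $B$ itself by $q$ and to notice \eqref{key}. This puts $B$ in $[f]$ directly. The Leibniz expansion, the triangular systems and the description of $[f]^\perp$ all become unnecessary. Moreover, $B$ is never differentiated, so points outside $\Omega$ need no interpretation of the values $B^{(\ell)}(\lambda_j)$.

\section{Polynomial Generators and Entire Inner Functions}

The proof of Theorem~\ref{main} is complete and uses nothing from this section. We add short proofs of the results that accompany it in \cite{FL}, starting with \cite[Theorem~4.3]{FL}. For a nonzero polynomial $f$, let $R(f)$ be the largest reproducible multiset contained in $Z(f)$.

\begin{theorem}\label{bracket}
Let $f$ be a nonzero polynomial, and let $v_1,\dots,v_n$ be the kernels of $R(f)$. Then
\[
[f]=\Big[\prod_{\beta\in R(f)}(z-\beta)\Big]=\{v_1,\dots,v_n\}^\perp.
\]
\end{theorem}

\begin{proof}
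Let $g$ be a monic polynomial of least degree $m$ in $[f]$. Then $[g]\subseteq[f]$ and $[f]\cap\Pol_{<m}=\{0\}$. By Lemma~\ref{division}, it follows that $[f]=[g]$ and that the sum $\h=[g]+\Pol_{<m}$ is direct. The projection $\rho$ onto $\Pol_{<m}$ along $[g]$ has finite rank and closed null space, so it is bounded. On $\Pol$ it is the ordinary remainder modulo $g$.

Since $\rho f=0$, the polynomial $g$ divides $f$. For $\ell<\ord_\beta(g)$, the functional $p\mapsto p^{(\ell)}(\beta)=(\rho p)^{(\ell)}(\beta)$ is bounded. Thus $Z(g)\subseteq R(f)$. Conversely, $g\in[f]$ is orthogonal to every $v_i$ by \eqref{perp}, so $R(f)\subseteq Z(g)$. This proves the first equality.

For the second, \eqref{perp} gives one inclusion. If $u$ is orthogonal to every $v_i$, then so is $\rho u$. The polynomial $\rho u$ then has $m$ zeros and lies in $\Pol_{<m}$, so $\rho u=0$ and $u\in[f]$.
\end{proof}

This yields the converse of Theorem~\ref{main}.

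\begin{corollary}
Let $Z$ be a reproducible multiset, $f=\prod_{\beta\in Z}(z-\beta)$ and $d=\ord_0(f)$. Then $\S_Z$ is a nonzero multiple of $\Pi_{[f]}(k_0^{(d)})$, and it is an $\h$-inner finite combination of kernels.
\end{corollary}

\begin{proof}
Put $B=\Pi_{[f]}(k_0^{(d)})$. By Theorem~\ref{bracket} and \eqref{gram}, $\delta B=\S_Z$ is a finite combination of kernels, and $\delta\ne0$ by Lemma~\ref{annihilator}. We have $B\ne0$ because $\inner{f}{B}=f^{(d)}(0)\ne0$. For $k\ge1$, the function $z^kB$ lies in $[zf]\subseteq[f]$, so $\inner{z^kB}{B}=\inner{z^kB}{k_0^{(d)}}=0$ by \eqref{perp}.
\end{proof}

The last result is \cite[Proposition~4.7]{FL}, which extended a theorem of Cobos and Seco \cite{CS}. The passage from a recurrence to a rational generating function is borrowed from Felder \cite{Felder}.

\begin{proposition}
An entire $H^2_w$-inner function is a constant multiple of a monomial.
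\end{proposition}

\begin{proof}
Let $F=\sum a_kz^k$ be such a function. Write $F=pg$, where $p\in\Pol$ and $g$ is entire with no zeros in $\overline{\D}$. If $t_N$ are the Taylor polynomials of $1/g$, then $t_NF\to p$ uniformly on a disk of radius greater than $1$. Since $w_k^{1/k}\to1$, Cauchy's estimates give convergence in $H^2_w$. Hence $p\in[F]$, and so $F\perp[zp]$.

With $zp=\sum_{i=0}^nb_iz^i$, this says that $\sum_{i=0}^n b_iw_{k+i}\overline{a_{k+i}}=0$ for all $k\ge0$. Equivalently, the product of the entire function $\Phi=\sum w_k\overline{a_k}z^k$ with $\sum_{i=0}^n b_iz^{n-i}$ lies in $\Pol_{<n}$. So $\Phi$ is rational and entire, hence a polynomial. Therefore $F=a_mz^m+\dots+a_Mz^M$ with $a_ma_M\ne0$. Now $\inner{z^{M-m}F}{F}=w_Ma_m\overline{a_M}\ne0$, which forces $M=m$.
\end{proof}

One final comment concerns the hypotheses. In the proof of Theorem~\ref{main}, kernels enter only through their action on polynomials. The argument therefore applies unchanged to any Hilbert space completion of $\Pol$ on which multiplication by $z$ is bounded, whether or not its elements are functions.

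\end{document}
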